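\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{theo}{Theorem}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Most Rankin--Selberg $L$-functions of prime level have no real zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a primitive cusp form $g$ of square-free level and an even weight $k\geq2$. We prove that, for all but $O(Q^{1-\delta})$ primes $q\leq Q$, at least $69\%$ of the primitive forms $f$ of weight $k$ and level $q$ are such that $L(f\times g,s)$ has no non-trivial real zero. At least $99.9\%$ have at most eight. The first input is a large sieve inequality over the level for the twisted first moment, which allows a mollifier of length $q^{1/2-\eps}$ in the second moment. The second is a way of counting real zeros through the signs of the Taylor coefficients of the mollified $L$-function.
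\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}

Conrey and Soundararajan \cite{CoSo} proved that at least $20\%$ of the quadratic Dirichlet $L$-functions $L(\chi_{-8d},s)$ are free of zeros on $[0,1]$. Ricotta \cite{Ri} took up the same question for a family of degree four, which is the subject of this paper.

Let $g$ be a \textbf{fixed} primitive cusp form of square-free level $D$, even weight $\kappa\geq2$ and trivial nebentypus. Fix an even integer $k\geq2$. For a prime $q\nmid D$, let $S_k^p(q)$ be the set of primitive cusp forms of weight $k$, level $q$ and trivial nebentypus. The family consists of the functions $L(f\times g,s)$ with $f\in S_k^p(q)$. Their root number is $+1$, and their conductor is about the square of $|S_k^p(q)|$.

We write $\NN(f)$ for the number of non-trivial real zeros of $L(f\times g,s)$, that is, of real zeros of the completed $L$-function, counted with multiplicity. This number is even, and it vanishes exactly when $L(f\times g,s)>0$ for all $s>0$. The harmonic average is
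\[
A_q^h[x]:=\sum_{f\in S_k^p(q)}\omega_q(f)x_f,\qquad \omega_q(f):=\frac{\Gamma(k-1)}{(4\pi)^{k-1}\langle f,f\rangle_q}.
\]
Let $\PP_q^h$ be the probability measure proportional to $\omega_q$, and let $\PP_q$ be the uniform probability measure on $S_k^p(q)$.

\begin{theo}[Ricotta \cite{Ri}]
If $\kappa\geq22$ and $k\geq\kappa+6$, then $\PP_q^h(\NN(f)\leq8)\geq0.018+o(1)$ as $q\to\infty$ among the primes.
\end{theo}

Ricotta observes that his method does not appear to produce $L$-functions without real zeros, even under the Ramanujan--Petersson--Selberg conjecture. Our main result is that, for almost all levels, such $L$-functions are a majority.

\begin{theoA}
There is an absolute constant $\delta>0$ such that, for all but $O_{k,g}(Q^{1-\delta})$ primes $q\leq Q$, and for both $\PP=\PP_q$ and $\PP=\PP_q^h$,
\[
\PP(\NN(f)=0)\geq0.69.
\]
For the same primes, $\PP(L(f\times g,\frac12)\neq0)\geq0.703$, and $\PP(\NN(f)\leq2J)$ is bounded below as follows:
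\[
\begin{array}{c|cccc}
2J&2&4&6&8\\ \hline
\text{proportion}&0.91&0.98&0.995&0.999
\end{array}
\]
\end{theoA}

There is no condition on the two weights. If no exceptional level is allowed, the method gives the following complement, which contains Ricotta's theorem.

\begin{theoB}
Let $k\geq4$. For every sufficiently large prime $q$, and for both $\PP=\PP_q$ and $\PP=\PP_q^h$, we have $\PP(\NN(f)\leq8)\geq0.57$.
\end{theoB}

\begin{remark}
One expects $\PP_q(\NN(f)=0)\to1$ along all primes. We do not prove this, nor do we remove the exceptional set from Theorem A. A mollifier of length $q^\vartheta$ leads to the proportion $1-(1+\vartheta)^{-3}$ for non-vanishing at the single point $\frac12$; compare \cite{So,WaWa}. At our length this is $19/27=0.7037\ldots$, so passing from one point to the whole segment costs less than $0.014$.
\end{remark}

Our \textbf{first input} is a longer mollifier. The work of Kowalski, Michel and VanderKam \cite{KoMiVa} allows $\vartheta<1/30$. Ricotta reached $\vartheta<25/334$, or $\vartheta<1/10$ under the Ramanujan--Petersson--Selberg conjecture. Later work on this second moment includes a reciprocity formula \cite{AnKi} and a strong error term for the untwisted moment \cite{Do}. We show that every $\vartheta<1/2$ is allowed for almost all $q$.

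To state the estimate behind this, put
\[
\gamma_q(\alpha):=\Bigl(\frac{qD}{4\pi^2}\Bigr)^{\alpha}
\frac{\Gamma(\frac{|k-\kappa|+1}2+\alpha)\Gamma(\frac{k+\kappa-1}2+\alpha)}{\Gamma(\frac{|k-\kappa|+1}2)\Gamma(\frac{k+\kappa-1}2)},
\qquad \Lambda_f(\alpha):=\gamma_q(\alpha)L(f\times g,\tfrac12+\alpha).
\]
The main term and the remainder of the twisted first moment are defined by
\begin{align*}
\MM_q(\alpha;n)&:=\gamma_q(\alpha)\zeta^{(D)}(1+2\alpha)\lambda_g(n)n^{-1/2-\alpha},\\
\RR_q(\alpha;n)&:=A_q^h[\Lambda_f(\alpha)\lambda_f(n)]-\MM_q(\alpha;n)-\MM_q(-\alpha;n).
\end{align*}

\begin{theoC}
Let $C\geq1$ be fixed and suppose that
\begin{equation}\label{range}
|\Re\alpha|\leq C/\log Q,\qquad|\Im\alpha|\leq C,\qquad|\alpha|\geq1/\log Q.
\end{equation}
For $N\leq Q^3$, any complex numbers $x_n$ and any $\eps>0$,
\[
\sum_{\substack{Q\leq q\leq2Q\\ q\text{ prime}}}\Bigl|\sum_{n\leq N}x_n\RR_q(\alpha;n)\Bigr|^2\ll Q^\eps\frac NQ\sum_{n\leq N}|x_n|^2.
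\]
\end{theoC}

Thus, for almost all $q$, the first moment can be twisted by an arbitrary Dirichlet polynomial of length $q^{2-\eps}$. This leaves room for a second $L$-function, of length $q$, and for two mollifiers of length $q^{1/2-\eps}$.

The proof starts from an exact formula of the type found by Goldfeld and Zhang \cite{GoZh}. The resulting shifted convolution sums are bounded by Wilton's estimate and Parseval's identity. This combination is familiar from the circle method, as in \cite{HaMi,Bl}. Here it is applied after the second $L$-function and both mollifiers have been merged into one sequence. No bound towards the Ramanujan conjecture for Maass forms enters Theorems A and C.

Our \textbf{second input} replaces Selberg's lemma, on which \cite{CoSo} and \cite{Ri} rest. We mollify so as to obtain an even entire function, and we show that its first Taylor coefficients are usually all positive. This is reminiscent of the super-positivity studied for unmollified $L$-functions in \cite{GoHu}.

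Several auxiliary devices are borrowed. Mollified moments are evaluated through averages of ratios as in \cite{CoSn}, with the Fourier representation of smooth cut-offs used in \cite{GrTa}. Lemma \ref{cheb} is a one-sided Chebyshev inequality in the spirit of \cite{MaOl}. The harmonic weights are removed by an approximation like the one in \cite{WaWa}.

\medskip
\noindent\textbf{Notations.} The parameter $Q$ is large, $\LL:=\log Q$, and $q$ is a prime in $[Q,2Q]$. A superscript $(N)$ on an Euler product removes the factors at $p\mid N$. The letters $\eps$ and $B$ denote small and large positive constants, which may change from line to line. Implied constants may depend on $k$, $g$, $\eps$ and on any data declared to be fixed.

\section{A review of modular forms and Rankin--Selberg $L$-functions}

\subsection{Hecke eigenvalues}
The Hecke eigenvalues of a primitive form $f$ of level $N$ are real, satisfy $|\lambda_f(n)|\leq\tau(n)$, and obey
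\begin{equation}\label{hecke}
\lambda_f(m)\lambda_f(n)=\sum_{r\mid(m,n),\ (r,N)=1}\lambda_f(mn/r^2).
\end{equation}
For $d\mid D$ we have $\lambda_g(d)^2=1/d$, and the Atkin--Lehner eigenvalue of $g$ is $\eta(d)=\mu(d)\sqrt d\,\lambda_g(d)$. Put $a_g(m):=\lambda_g(m)m^{(\kappa-1)/2}$ for $m\geq1$ and $a_g(m):=0$ for $m\leq0$. Wilton's bound \cite[Theorem 5.3]{Iw} states that, uniformly in real $y$,
\begin{equation}\label{wilton}
\sum_{m\leq M}a_g(m)e(my)\ll M^{\kappa/2}\log2M.
\end{equation}

Let $(x,c)=1$ and $d=D/(c,D)$. The series $L(s,x/c):=\sum_m\lambda_g(m)e(mx/c)m^{-s}$ is entire, and the Voronoi formula \cite[Appendix A]{KoMiVa} amounts to
\begin{equation}\label{voronoi}
L\Bigl(s,\frac xc\Bigr)=i^\kappa\eta(d)\Bigl(\frac{c\sqrt d}{2\pi}\Bigr)^{1-2s}\frac{\Gamma(\frac{\kappa+1}2-s)}{\Gamma(\frac{\kappa-1}2+s)}L\Bigl(1-s,-\frac{\overline{xd}}c\Bigr).
\end{equation}
Let $w$ be supported in $[\frac12,2]$ with bounded derivatives, let $b\geq1$ be an integer, and fix $j>0$. Mellin inversion on $\Re s=-j$, followed by \eqref{voronoi} and Weil's bound for Kloosterman sums, gives
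\begin{equation}\label{ram}
\sum_m\lambda_g(m)S(m-b,0;c)w(m/M)\ll b^{1/2}c^{3/2+\eps}(c^2/M)^j.
\end{equation}

\subsection{Petersson's formula}
We have
\begin{equation}\label{pet}
\begin{split}
\Delta_q(n,m)&:=\delta_{n=m}+2\pi i^{-k}\sum_{q\mid c}\frac{S(n,m;c)}cJ_{k-1}\Bigl(\frac{4\pi\sqrt{nm}}c\Bigr)\\
&=A_q^h[\lambda_f(n)\lambda_f(m)]+\Delta_q^{\rm old}(n,m).
\end{split}
\end{equation}
The old space has an orthogonal basis with two elements for each $f_0\in S_k^p(1)$; see \cite[\S2]{IwLuSa}. Both have harmonic weight $\asymp1/q$, and their normalized coefficients are
\begin{equation}\label{old}
\lambda_{f_0}(n)\qquad\text{and}\qquad\sqrt q\Bigl(\lambda_{f_0}(n/q)-\frac{\lambda_{f_0}(q)}{q+1}\lambda_{f_0}(n)\Bigr).
\end{equation}
In particular $A_q^h[\lambda_f(n)]\to\delta_{n=1}$ for each fixed $n$.

\subsection{Rankin--Selberg $L$-functions}
For $\Re s>1$,
\[
L(f\times g,s)=\zeta^{(qD)}(2s)\sum_{n\geq1}\frac{\lambda_f(n)\lambda_g(n)}{n^s},\qquad\frac1{L(f\times g,s)}=:\sum_{n\geq1}\frac{\mu_f(n)}{n^s}.
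\]
The function $\Lambda_f$ is entire and even \cite[\S4]{KoMiVa}. We put
\[
Z(s):=L(g\times g,1+s),\qquad Z^*(s):=L(\operatorname{Sym}^2g,1+s)=Z(s)/\zeta^{(D)}(1+s).
\]
The only pole of $Z$ in $\Re s>-1$ is a simple one at $0$.

\subsection{The Sato--Tate model}
Let the $X(p)$ be independent random variables with the Sato--Tate law on $[-2,2]$. Extend $X$ to all integers by \eqref{hecke} with $N=1$. The $X(n)$ are orthonormal. Set
\[
L_X(\alpha):=\zeta^{(D)}(1+2\alpha)\sum_n\frac{X(n)\lambda_g(n)}{n^{1/2+\alpha}},\qquad\frac1{L_X(\alpha)}=:\sum_n\frac{\mu_X(n)}{n^{1/2+\alpha}}.
\]
Then $|\mu_X(n)|\leq\tau_4(n)$, and $\mu_X(p^j)$ is a polynomial in $X(p)$ of degree at most $j$ and of the parity of $j$. For $p<q$, the same polynomial expresses $\mu_f(p^j)$ in terms of $\lambda_f(p)$.

The letter $\Phi$ always denotes a fixed polynomial in finitely many $\lambda_f(p)$. We write $\EE\Phi$ for its mean in the model, so that $A_q^h[\Phi]\to\EE\Phi$.

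\section{Proof of Theorems A and B}

\subsection{Principle of the proof}
We fix $\vartheta>0$, put $T:=1+\vartheta$, and work in one of two cases.
\begin{itemize}
\item[(I)] $\vartheta<\frac12$. A statement holds \emph{for good $q$} if, for any fixed $\eps>0$, it holds outside a set of $O(Q^{2\vartheta+\eps})$ primes of $[Q,2Q]$. This set may depend on the fixed data.
\item[(II)] $\vartheta<\frac{25}{206}$ and $k\geq4$. Here every prime of $[Q,2Q]$ is good.
\end{itemize}
We write $s=\frac12+a/\LL$ and use two mollifiers. One shows that real zeros with large $a$ are rare. The other controls the zeros with bounded $a$.

\subsection{Choosing the mollifiers}
Put $s_a(x):=\sinh(ax)/a$. For a fixed real $\phi\in C_c^\infty((0,\vartheta))$, let
\begin{equation}\label{defF}
F_f(a):=\Lambda_f\Bigl(\frac a\LL\Bigr)\sum_n\frac{\mu_f(n)}{\sqrt n}\int_{\log n/\LL}^\infty s_a\Bigl(y-\frac{\log n}\LL\Bigr)\phi(y)\,dy.
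\end{equation}
This is an even entire function of $a$, real on the real axis. Next, fix $\psi\in C_c^\infty((-1,\vartheta))$ with $0\leq\psi\leq1$ and $\psi=1$ on $[0,\vartheta/2]$, and let
\begin{equation}\label{defG}
G_f(a):=L\Bigl(f\times g,\frac12+\frac a\LL\Bigr)\sum_n\frac{\mu_f(n)}{n^{1/2+a/\LL}}\psi\Bigl(\frac{\log n}\LL\Bigr).
\end{equation}
Both sums have length at most $Q^\vartheta$. The next two propositions are proved in Section \ref{moments}.

\begin{proposition}\label{near}
Fix $R\geq1$ and put $m(a):=\int\phi(t)s_a(1+t)\,dt$. As $Q\to\infty$, uniformly for good $q$ and complex $|a|,|b|\leq R$,
\begin{align*}
A_q^h[\Phi F_f(a)]&=(\EE\Phi)\,m(a)+o(1),\\
A_q^h[\Phi F_f(a)F_f(b)]&=(\EE\Phi)\Bigl(m(a)m(b)+\|\phi\|_2^2\int_0^1s_a(x)s_b(x)\,dx\Bigr)+o(1).
\end{align*}
\end{proposition}

\begin{proposition}\label{far}
There is an absolute integer $B_0\geq2$ such that, for fixed $C\geq1$ and good $q$,
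\[
\int_{\Re a=1,\ |\Im a|\leq C\LL}A_q^h\bigl[|G_f(a)|^2\bigr]\,|a|^{-B_0}|da|\ll1.
\]
\end{proposition}

\subsection{Zeros away from the critical point}

\begin{lemma}\label{farzeros}
Let $\eps>0$. There is a constant $A\geq1$ such that, for large $Q$ and good $q$, the forms for which $\Lambda_f(a/\LL)$ has a real zero with $|a|>A$ have $\PP_q^h$-measure at most $\eps$.
\end{lemma}

\begin{proof}
Put $\varrho:=\vartheta/10$ and $\mathcal K(a):=a^{-B_0}\exp(\varrho a+\varrho a^2/\LL)$. Let $I_f$ be the integral of $|(G_f-1)\mathcal K|$ over the two lines $\Re a=1$ and $\Re a=\LL$. We claim that $A_q^h[I_f]\ll1$.

On $\Re a=\LL$, the Dirichlet series $G_f-1$ is supported on $n>Q^{\vartheta/2}$ and is evaluated at real part $\frac32$. So it is $O(Q^{-\vartheta/5})$, while $|\mathcal K(a)|\leq Q^{\vartheta/5}|a|^{-B_0}$.

On $a=1+it\LL$ we have $\mathcal K(a)\ll|a|^{-B_0}Q^{-\varrho t^2}$, and the convexity bound gives $G_f(a)\ll Q(1+|t|)^2$. Hence the part $\varrho t^2\geq2$ contributes $O(1)$. The remaining part is covered by Proposition \ref{far}. This proves the claim.

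Suppose that $\Lambda_f(a_0/\LL)=0$ with $a_0>A\geq B_0/\varrho$. Then $a_0\leq\LL/2$ and $G_f(a_0)=0$. Cauchy's formula for $(G_f-1)\mathcal K$ in the strip gives
\[
I_f\geq\mathcal K(a_0)\geq A^{-B_0}e^{\varrho A}.
\]
Markov's inequality and the evenness of $\Lambda_f$ finish the proof.
\end{proof}

\subsection{A one-sided Chebyshev inequality}
For $i,j\geq0$ put
\[
v:=\frac1{T^3-1},\qquad r_j:=\frac{T^3-1}{T^{2j+3}-1},\qquad
\Gamma_{ij}:=vr_ir_j\frac{(2i+3)(2j+3)}{3(2i+2j+3)}.
\]
Note that $r_{j+1}\leq T^{-2}r_j$. For $j\geq2$ put
\[
\xi_j:=\frac{7jr_j}{(2j+5)r_1},\qquad e_j:=\frac{16v}3\,\frac{j^2(j-1)^2r_j^2}{(4j+3)(2j+5)^2}.
\]
Finally, define
\[
p_0(T):=\frac1{T^3}+\frac{4vr_1^2}{21}+\sum_{j\geq2}\frac{e_j}{1-\xi_j^2},\qquad p_J(T):=\sum_{j\geq J}\Gamma_{jj}\quad(J\geq1).
\]
Whenever $J=0$, we assume that
\begin{equation}\label{cond}
r_1<\frac{2v}{1+2v}\qquad\text{and}\qquad\sup_{j\geq2}\xi_j<1.
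\end{equation}

\begin{lemma}\label{cheb}
Let $0\leq J<J'$. There is a non-negative quadratic polynomial $\mathcal Q(Y_0,\dots,Y_{J'})$ with the following properties.
\begin{itemize}
\item $\mathcal Q\geq1$ whenever $Y_j\geq1$ for some $J\leq j\leq J'$.
\item $\EE\mathcal Q\leq p_J(T)$ if the $Y_j$ are centred random variables with covariance $(\Gamma_{ij})$.
\end{itemize}
\end{lemma}

\begin{proof}
For $J\geq1$ take $\mathcal Q=\sum_{j=J}^{J'}Y_j^2$. For $J=0$ put
\[
U:=\frac{Y_0+v}{1+v},\qquad Y_j':=Y_j-r_jY_0,\qquad Y_j'':=Y_j'-\xi_jY_1',
\]
and take
\[
\mathcal Q:=U^2+Y_1'^2+\sum_{j=2}^{J'}\frac{Y_j''^2}{1-\xi_j^2}.
\]
For $j\geq2$, Cauchy's inequality gives $Y_j'^2\leq Y_1'^2+Y_j''^2/(1-\xi_j^2)$. Hence $\mathcal Q\geq U^2+Y_j'^2$ for all $1\leq j\leq J'$.

If $Y_0\geq1$, then $U\geq1$. If $Y_j\geq1$ with $j\geq1$, then $(1+v)r_jU+Y_j'\geq1+vr_j$, and so
\[
U^2+Y_j'^2\geq\frac{(1+vr_j)^2}{1+(1+v)^2r_j^2}\geq1.
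\]
The last inequality is equivalent to $r_j\leq2v/(1+2v)$, which holds by \eqref{cond}.

It remains to compute the mean. We have $\EE U^2=v/(1+v)=T^{-3}$. The identity $(2i+3)(2j+3)=4ij+3(2i+2j+3)$ gives
\[
\EE Y_i'Y_j'=\frac{4v}3\,\frac{ijr_ir_j}{2i+2j+3}.
\]
Thus $\EE Y_1'^2=4vr_1^2/21$. Since $(2j+5)^2-7(4j+3)=4(j-1)^2$, we also get $\EE Y_j''^2=e_j$.
\end{proof}

We need two numerical cases. In both we use $\Gamma_{j+1,j+1}\leq T^{-4}\frac{2j+5}{2j+3}\Gamma_{jj}$.

For $T=\frac32$ we have $v=\frac8{19}$ and
\[
r_1=\tfrac{76}{211},\qquad r_2=\tfrac{304}{2059},\qquad r_3=\tfrac{1216}{19171},\qquad r_4=\tfrac{4864}{175099}.
\]
The $\xi_j$ decrease from $\xi_2<0.64$, and $r_1<\frac{16}{35}$. So \eqref{cond} holds near $T=\frac32$. Further,
\[
\tfrac{4vr_1^2}{21}<0.01041,\qquad e_2<0.00022,\qquad e_3<0.00018,\qquad e_4<0.00008,
\]
and $e_{j+1}\leq\frac{25}9\cdot\frac{16}{81}e_j<0.55e_j$ for $j\geq4$. Therefore
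\begin{equation}\label{num0}
p_0(\tfrac32)<0.2963+0.01041+1.7\times0.00058<0.308.
\end{equation}
The numbers $\Gamma_{11},\dots,\Gamma_{44}$ are less than $0.0651$, $0.0137$, $0.0031$, $0.0007$, and the later ratios are less than $0.24$. Hence
\begin{equation}\label{num1}
p_1(\tfrac32)<0.083,\quad p_2(\tfrac32)<0.018,\quad p_3(\tfrac32)<0.0041,\quad p_4(\tfrac32)<0.00093.
\end{equation}

For $T=1.12$, the numbers $\Gamma_{44},\Gamma_{55},\Gamma_{66}$ are less than $0.14$, $0.0877$, $0.0563$, and the later ratios are less than $0.721$. Hence
\begin{equation}\label{num2}
p_4(1.12)<0.43.
\end{equation}

\subsection{Zeros near the critical point}
Suppose that $\Phi>0$ when its variables lie in $[-2,2]$. Let $\PP_q^\Phi$ be the probability measure proportional to $\Phi(f)\omega_q(f)$.

\begin{proposition}\label{main}
Fix $J\geq0$ and $\eps>0$. For large $Q$ and good $q$,
\[
\PP_q^\Phi(\NN(f)>2J)\leq p_J(T)+\eps,\qquad\PP_q^\Phi\bigl(L(f\times g,\tfrac12)=0\bigr)\leq T^{-3}+\eps.
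\]
\end{proposition}

\begin{proof}
We may assume $\eps<\frac12$, and it suffices to prove the bounds with $O(\eps)$ in place of $\eps$. Since $\PP_q^\Phi\ll\PP_q^h$, Lemma \ref{farzeros} provides $A\geq1$ such that, outside a set of measure $\eps$, all real zeros satisfy $|a|\leq A$.

We only use functions $\phi$ with $\|\phi\|_2\leq1$. By Proposition \ref{near}, the mean of $|F_f(a)|^2$ on $|a|=3A$ is bounded in terms of $A$ alone, once $Q$ is large. Cauchy's formula and Markov's inequality give a constant $K$, independent of $\phi$, such that $|F_f(a)|\leq K$ on $|a|=2A$ outside a further set of measure $\eps$. Discard both sets.

Write
\[
F_f(a)=H(a^2),\qquad H(u)=\sum_{j\geq0}\frac{F_j}{(2j+1)!}u^j,\qquad m_j:=\frac{T^{2j+3}-1}{2j+3}.
\]
Then $|F_j|/(2j+1)!\leq K(2A)^{-2j}$. Choose $J'>J$, independently of $\phi$ and $Q$, so that
\[
K\sum_{j>J'}j^J4^{-j}<\frac{\eps m_J}{(2J+1)!}.
\]
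If $F_j>\eps m_j$ for all $J\leq j\leq J'$, this choice makes $H^{(J)}$ positive on $[0,A^2]$. By Rolle's theorem, $H$ then has at most $J$ zeros there, counted with multiplicity, and so $\NN(f)\leq2J$. Consequently $\NN(f)>2J$ forces
\[
Y_j:=\frac{1-F_j/m_j}{1-\eps}\geq1\quad\text{for some }J\leq j\leq J'.
\]

Now compare Taylor coefficients in Proposition \ref{near}, using $s_a(x)=\sum_ja^{2j}x^{2j+1}/(2j+1)!$. Under $\PP_q^\Phi$, the mean of $F_j$ and the covariance of $F_i,F_j$ tend to
\[
\int\phi(t)(1+t)^{2j+1}dt\qquad\text{and}\qquad\frac{\|\phi\|_2^2}{2i+2j+3}.
\]
Let $\phi$ approach $1+t$ in $L^2(0,\vartheta)$; the square of the norm of this function is $(T^3-1)/3<1$. The means of the finitely many $Y_j$ then approach $0$, and their covariances approach $(1-\eps)^{-2}\Gamma_{ij}$. For a suitable fixed $\phi$ and large $Q$, the polynomial $\mathcal Q$ of Lemma \ref{cheb} therefore has mean at most $(1-\eps)^{-2}p_J(T)+\eps$. The first bound follows.

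If $L(f\times g,\frac12)=0$, then $F_0=0$ and $Y_0\geq1$. The second bound follows by using $U^2$ in place of $\mathcal Q$.
\end{proof}

\subsection{End of the proof}
The choice $\Phi=1$ gives the measure $\PP_q^h$. To reach $\PP_q$, consider the density $\varpi_f:=(\omega_q(f)|S_k^p(q)|)^{-1}$. By \cite[\S2]{IwLuSa}, we have $\varpi_f=(1+o(1))L(\operatorname{Sym}^2f,1)/\zeta(2)$ uniformly in $f$. We use two known limits, as $q\to\infty$ among the primes:
\[
\frac1{|S_k^p(q)|}\sum_f\lambda_f(n^2)\to\frac1n,\qquad A_q^h\bigl[L(\operatorname{Sym}^2f,1)^2\bigr]\to\zeta(2)^3.
\]
The first comes from the Eichler--Selberg trace formula \cite{Se}. The second is a case of the moment formulas of Royer and of Royer and Wu \cite{Ro,RoWu}. With $\Phi_y:=\sum_{n\leq y}\lambda_f(n^2)/n$, they give
\[
A_q^h\bigl[(\varpi_f-\Phi_y)^2\bigr]\to\sum_{n>y}n^{-2}.
\]
Since $\varpi_f>0$, replacing $\Phi_y$ by $\max(\Phi_y,0)$ does not increase the left-hand side. By Weierstrass's theorem, this maximum is a uniform limit of positive polynomials. So for each $\eps>0$ there is a positive $\Phi$ such that $\PP_q$ and $\PP_q^\Phi$ are within $\eps$ in total variation for all large $q$. Hence Proposition \ref{main} also holds for $\PP_q$.

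The functions $p_J$ are continuous at $\frac32$, and $(2/3)^3<0.297$. By \eqref{num0} and \eqref{num1}, case (I) with an absolute $\vartheta$ close enough to $\frac12$ gives Theorem A, after summing over dyadic ranges of $q$. By \eqref{num2}, case (II) with $\vartheta=0.12$ gives Theorem B.\qed

\section{The harmonic mollified moments}\label{moments}

In this section we assume Theorem C and Lemma \ref{single}, both proved in Section \ref{scp}. We put $\theta:=7/64$.

\subsection{The twisted second moment}
Let $\ZZ_\ell(\alpha,u):=\EE[L_X(\alpha)L_X(u)X(\ell)]$, initially for large real parts. By independence and orthonormality,
\begin{equation}\label{Zl}
\ZZ_\ell(\alpha,u)=\zeta^{(D)}(1+2\alpha)\zeta^{(D)}(1+2u)\frac{Z(\alpha+u)}{\zeta^{(D)}(2+2\alpha+2u)}\nu_\ell(\alpha,u).
\end{equation}
Here $\nu_\ell$ is the product over $p^j\|\ell$ of the quotients
\[
\EE[L_{X,p}(\alpha)L_{X,p}(u)X(p^j)]\big/\EE[L_{X,p}(\alpha)L_{X,p}(u)].
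\]
Suppose that $\Re\alpha,\Re u\geq-\frac15$. Each denominator is a local factor of $\ZZ_1$, so it is bounded away from zero. In the numerator, only terms of total degree at least $j$ in $p^{-1/2-\alpha}$ and $p^{-1/2-u}$ survive. Hence $\nu_\ell$ is symmetric, holomorphic and $O(\ell^{-3/10+\eps})$ in this region.

\begin{lemma}\label{twisted}
Let $\alpha,\beta$ satisfy \eqref{range} and $|\alpha\pm\beta|\geq1/\LL$. Let $N<Q$, and let $y_\ell\ll Q^\eps\ell^{-1/2}$, for $\ell\leq N$, be independent of $q$. Then
\begin{multline*}
A_q^h\Bigl[\Lambda_f(\alpha)\Lambda_f(\beta)\sum_{\ell\leq N}y_\ell\lambda_f(\ell)\Bigr]
=\sum_{\substack{\alpha'=\pm\alpha\\ \beta'=\pm\beta}}\gamma_q(\alpha')\gamma_q(\beta')\sum_{\ell\leq N}y_\ell\ZZ_\ell(\alpha',\beta')\\
+\mathcal E_q+O\bigl(Q^\eps(N/Q)^{1/5}\bigr),
\end{multline*}
where $\sum_q|\mathcal E_q|^2\ll Q^\eps N$. If $k\geq4$, then also $\mathcal E_q\ll Q^{-1/2+\theta+\eps}N^{3/2+\theta}$ for each $q$.
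\end{lemma}

\begin{proof}
Since $\Lambda_f$ is even, a contour shift gives $\Lambda_f(\beta)=\sum_n\lambda_f(n)\lambda_g(n)n^{-1/2}\mathcal U(n)$, with
\[
\mathcal U(x):=\frac1{2\pi i}\int_{(2)}\gamma_q(u)\zeta^{(qD)}(1+2u)x^{-u}e^{u^2-\beta^2}\frac{2u\,du}{u^2-\beta^2}.
\]
For all $j$ and $B$ we have $x^j\mathcal U^{(j)}(x)\ll Q^\eps(1+x/Q)^{-B}$ when $x\geq\frac12$. We expand $\lambda_f(n)\lambda_f(\ell)$ by \eqref{hecke}, noting that $q\nmid\ell$, and insert the definition of $\RR_q$. The remainders contribute
\begin{equation}\label{Eq}
\mathcal E_q:=\sum_\ell y_\ell\sum_n\frac{\lambda_g(n)}{\sqrt n}\mathcal U(n)\sum_{r\mid(n,\ell)}\RR_q(\alpha;n\ell/r^2).
\end{equation}

Truncate at $n\leq Q^{1+\eps}$, at negligible cost, and move the $u$-integral to $\Re u=\eps$. For each $u$, the sum over $n$, $\ell$ and $r$ has the form $\sum_mx_m\RR_q(\alpha;m)$. Here $m\leq Q^{1+\eps}N$, and the coefficients $x_m\ll Q^\eps m^{-1/2}$ do not depend on $q$. Theorem C and Minkowski's inequality give the mean square bound.

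For the individual bound, write $n=rn'$ in \eqref{Eq} and use
\[
\lambda_g(rn')=\sum_{r'\mid(r,n'),\ (r',D)=1}\mu(r')\lambda_g(r/r')\lambda_g(n'/r').
\]
After a smooth dyadic partition of $n'/r'$, Lemma \ref{single} applies with $\ell r'/r\leq\ell$ in place of $\ell$ and with $Y\ll Q^{1+\eps}$. So the coefficient of $y_\ell$ is $O(Q^{-1/2+\theta+\eps}\ell^{1+\theta})$, and we sum over $\ell$.

We turn to the main terms. The model obeys the same Hecke relation, and $\MM_q(\alpha;n)=\gamma_q(\alpha)\EE[L_X(\alpha)X(n)]$. So for each $\ell$ the main terms give
\[
\sum_{\alpha'=\pm\alpha}\frac{\gamma_q(\alpha')}{2\pi i}\int_{(2)}(1-q^{-1-2u})\gamma_q(u)\ZZ_\ell(\alpha',u)e^{u^2-\beta^2}\frac{2u\,du}{u^2-\beta^2}.
\]
The part with $q^{-1-2u}$ is $O(Q^{-1+\eps}\ell^{-3/10})$, as one sees on $\Re u=\eps$. In the other part we move to $\Re u=-\frac15$, where the integral is $O(Q^{-1/5+\eps}\ell^{-3/10})$.

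The poles at $u=\pm\beta$ give the four stated terms. The factor $2u$ cancels the pole at $u=0$. By \eqref{Zl} and the symmetry of $\nu_\ell$, the contribution of the pole at $u=-\alpha'$ is an odd function of $\alpha'$, so it cancels in the sum over $\alpha'$. Summing the errors against $y_\ell$ completes the proof.
\end{proof}

\subsection{An average of ratios}
For large real parts, let
\[
\ZZ(\alpha,\beta,z,w):=\EE\Bigl[\Phi\,\frac{L_X(\alpha)L_X(\beta)}{L_X(z)L_X(w)}\Bigr].
\]
For $p\nmid D$, the local factors begin as follows:
\begin{align*}
L_{X,p}(\alpha)&=1+\frac{\lambda_g(p)X(p)}{p^{1/2+\alpha}}+\frac{1+\lambda_g(p^2)X(p^2)}{p^{1+2\alpha}}+\cdots,\\
L_{X,p}(z)^{-1}&=1-\frac{\lambda_g(p)X(p)}{p^{1/2+z}}+\frac{\lambda_g(p^2)+X(p^2)}{p^{1+2z}}+\cdots.
\end{align*}
If all real parts are at least $-\frac1{10}$, the terms of degree three or more in the product are $O(p^{-6/5})$. Taking expectations, we find
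\begin{equation}\label{ratio}
\ZZ=\frac{\zeta^{(D)}(1+2\alpha)\zeta^{(D)}(1+2\beta)Z^*(2z)Z^*(2w)Z(\alpha+\beta)Z(z+w)}{Z(\alpha+z)Z(\alpha+w)Z(\beta+z)Z(\beta+w)}\,\mathcal H,
\end{equation}
where $\mathcal H$ is holomorphic and bounded in that region. At $(z,w)=(\alpha,\beta)$ the fraction equals $1$ and $\ZZ=\EE\Phi$. Thus $\mathcal H(0,0,0,0)=\EE\Phi$.

Fix $C\geq1$. Call $(a,b)$ \emph{separated} if
\[
|\Re a|,|\Re b|\leq C,\qquad|\Im a|,|\Im b|\leq C\LL,\qquad|a|,|b|,|a\pm b|\geq1.
\]
Let $(a,b)$ be separated and $\Re z=\Re w=C+1$. Put $\Xi:=|a|+|b|+|z|+|w|$. If $\Xi/\LL$ is smaller than a suitable constant, then \eqref{ratio} gives
\begin{equation}\label{limit}
\ZZ\Bigl(\frac a\LL,\frac b\LL,\frac z\LL,\frac w\LL\Bigr)=\frac{(a+z)(a+w)(b+z)(b+w)}{4ab(a+b)(z+w)}\Bigl(\EE\Phi+O\Bigl(\frac\Xi\LL\Bigr)\Bigr).
\end{equation}
Otherwise $\Xi\gg\LL$, and each factor of \eqref{ratio} is $O(\LL^4)$. Indeed, the factors involving $z$ or $w$ are absolutely convergent Euler products, and the other three have bounded arguments at distance at least $1/\LL$ from their poles. In all cases, with an absolute $B$,
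\begin{equation}\label{dom}
\ZZ(a/\LL,b/\LL,z/\LL,w/\LL)\ll\Xi^B.
\end{equation}

\subsection{Proof of Propositions \ref{near} and \ref{far}}
The sums in \eqref{defF} and \eqref{defG} both have the form
\[
M_f(a)=\sum_n\frac{\mu_f(n)}{\sqrt n}P_a\Bigl(\frac{\log n}\LL\Bigr),\qquad P_a(t)=\frac1{2\pi i}\int_{(C+1)}\widehat P_a(z)e^{-zt}dz.
\]
Writing $\widehat\phi(z):=\int\phi(t)e^{zt}dt$, we have $\widehat P_a(z)=\widehat\phi(z)/(z^2-a^2)$ in the first case and $\widehat P_a(z)=\widehat\psi(z-a)$ in the second. The functions $\widehat\phi$ and $\widehat\psi$ decay rapidly in vertical strips. In the first case we only use bounded $a$.

The product $\mu_X(n_1)\mu_X(n_2)$ is a linear combination of the $X(n_1n_2/r^2)$. By orthonormality, its coefficients are at most $\tau_4(n_1)\tau_4(n_2)$. Therefore
\[
\Phi M_f(a)M_f(b)=\sum_{\ell\leq N}y_\ell\lambda_f(\ell),\qquad N\ll Q^{2\vartheta},\qquad y_\ell\ll Q^\eps\ell^{-1/2},
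\]
with $y_\ell$ independent of $q$. The same identity holds in the model.

Express each mollifier in the model as an integral of $1/L_X$. Then continue analytically in the arguments of the two factors $L_X$, and move the contours back using \eqref{ratio}. For separated $(a,b)$, Lemma \ref{twisted} becomes
\begin{multline}\label{master}
A_q^h\Bigl[\Phi\Lambda_f\Bigl(\frac a\LL\Bigr)\Lambda_f\Bigl(\frac b\LL\Bigr)M_f(a)M_f(b)\Bigr]=\mathcal E_q(a,b)+o(1)\\
+\sum_{\substack{a'=\pm a\\b'=\pm b}}\frac{\gamma_q(a'/\LL)\gamma_q(b'/\LL)}{(2\pi i)^2}\int_{(C+1)}\int_{(C+1)}\widehat P_a(z)\widehat P_b(w)\ZZ\Bigl(\frac{a'}\LL,\frac{b'}\LL,\frac z\LL,\frac w\LL\Bigr)dz\,dw.
\end{multline}

We shall integrate \eqref{master} over a fixed torus or over segments of length $O(\LL)$. In case (I), Cauchy's inequality gives $\sum_q(\int|\mathcal E_q|)^2\ll Q^{2\vartheta+\eps}$. In case (II), we have $2\vartheta(\frac32+\theta)<\frac12-\theta$. So in both cases $\int|\mathcal E_q|=o(1)$ for good $q$.

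\medskip
\noindent\textbf{Proposition \ref{near}.} Take $C=4R$. On the torus $|a|=2R$, $|b|=4R$, the pairs are separated and $\gamma_q(a/\LL)\to e^a$. By \eqref{dom} and dominated convergence, we may replace $\ZZ$ by the main term of \eqref{limit}. We use the identity
\[
\frac{(a+z)(a+w)(b+z)(b+w)}{4ab(a+b)(z+w)}=\frac{a+z}{2a}\cdot\frac{b+w}{2b}+\frac{(z^2-a^2)(w^2-b^2)}{4ab(a+b)(z+w)}.
\]
The first term on the right contributes $m(a)m(b)$, because
\begin{equation}\label{mean}
\sum_{a'=\pm a}\frac{e^{a'}}{2a'}\,\frac1{2\pi i}\int_{(C+1)}\frac{\widehat\phi(z)}{z-a'}\,dz=\sum_{a'=\pm a}\frac{e^{a'}}{2a'}\int\phi(t)e^{a't}dt=m(a).
\end{equation}
Since $(z+w)^{-1}=\int_0^\infty e^{-(z+w)t}dt$, the second term contributes
\[
\|\phi\|_2^2\sum_{a',b'}\frac{e^{a'+b'}}{4a'b'(a'+b')}=\|\phi\|_2^2\int_0^1s_a(x)s_b(x)\,dx.
\]
So the second formula of the proposition holds in $L^1$ on the torus. The moment and its limit are entire in $(a,b)$, and Cauchy's formula gives uniformity for $|a|,|b|\leq R$.

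For the first moment, take $|a|=2R$ and expand $\Phi M_f(a)$ as above, now with $N\ll Q^\vartheta$. Theorem C bounds the error by $Q^\eps(N/Q)^{1/2}$ for every $q$. The relevant average is
\[
\EE\Bigl[\Phi\frac{L_X(\alpha)}{L_X(z)}\Bigr]=\frac{\zeta^{(D)}(1+2\alpha)Z^*(2z)}{Z(\alpha+z)}\mathcal H(\alpha,0,z,0).
\]
At $(a'/\LL,z/\LL)$ it is polynomially bounded in $z$ and tends to $(\EE\Phi)(a'+z)/(2a')$. We conclude by \eqref{mean} and Cauchy's formula.

\medskip
\noindent\textbf{Proposition \ref{far}.} Take $\Phi=1$ and the second mollifier. On $\Re a=1$, $|\Im a|\leq C\LL$, we have $|\gamma_q(a/\LL)|\asymp1$. If $|\Im a|\geq1$, then $(a,\overline a)$ is separated, and \eqref{dom} and \eqref{master} give
\[
A_q^h[|G_f(a)|^2]\ll|a|^B+|\mathcal E_q(a,\overline a)|.
\]
For $|\Im a|\leq1$, the torus argument with $R=2$ shows that the average is bounded. The proposition follows with any integer $B_0\geq B+2$.\qed

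\section{Averaged shifted convolution problems}\label{scp}

\subsection{An exact formula for the first moment}
Put $\nu:=\frac{k+\kappa-1}2-\alpha$ and define
\[
V_\alpha(x):=\begin{cases}
\dfrac{\Gamma(\nu)}{\Gamma(\kappa)\Gamma(\frac{1+k-\kappa}2+\alpha)}\,{}_2F_1\bigl(\nu,\frac{1+\kappa-k}2-\alpha;\kappa;x\bigr)&\text{if }x<1,\\[3mm]
\dfrac{\Gamma(\nu)\,x^{-\nu}}{\Gamma(k)\Gamma(\frac{1+\kappa-k}2+\alpha)}\,{}_2F_1\bigl(\nu,\frac{1+k-\kappa}2-\alpha;k;\frac1x\bigr)&\text{if }x>1.
\end{cases}
\]
By Stirling's formula, the $j$-th coefficient of either series is $O((j+1)^{-1-2\Re\alpha})$, locally uniformly in $\alpha$. Hence, under \eqref{range} and for each fixed $j\geq0$,
\begin{equation}\label{Vbound}
(x-1)^jV_\alpha^{(j)}(x)\ll\LL\,(2+|x|)^{-\Re\nu}\qquad(x\geq-3,\ |x-1|\geq Q^{-4}).
\end{equation}

For $d\mid D$, let $\mathcal C_d$ be the set of $c\geq1$ with $q\mid c$ and $(c,D)=D/d$. For $h\neq0$ put
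\[
\varsigma_d(h):=\zeta^{(qD)}(1+2\alpha)\sum_{c\in\mathcal C_d}\frac{S(h,0;c)}{c^{1+2\alpha}}.
\]
Let $\sigma(h):=\sum_{r\mid h,\,r>0}r^{-2\alpha}$, with $\sigma=0$ off the integers, and let $h_p$ be the $p$-part of $h$. The local factor of $\varsigma_d(h)$ at $p$ is
\[
\begin{cases}
\sigma(h_p)&\text{if }p\nmid qD,\\
1=\sigma(h_p)-p^{-2\alpha}\sigma(h_p/p)&\text{if }p\mid d,\\
p^{-2\alpha}\bigl(\sigma(h_p/p)-p^{-1}\sigma(h_p)\bigr)&\text{if }p\mid qD/d.
\end{cases}
\]
So there are entire functions $c_{d,r}(\alpha)$, independent of $q$ and $h$, such that
\begin{equation}\label{sigma}
\varsigma_d(h)=q^{-2\alpha}\sum_{r\mid D}c_{d,r}(\alpha)\Bigl(\sigma\Bigl(\frac h{qr}\Bigr)-\frac1q\sigma\Bigl(\frac hr\Bigr)\Bigr).
\end{equation}

Fix a smooth function $\rho_0$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and put $\rho(x):=\rho_0(x)-\rho_0(2x)$. For $M=1,2,4,\dots$ define
\[
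\mathcal S_M(\alpha;n):=i^{\kappa-k}(2\pi)^{1+2\alpha}\sum_{d\mid D}\frac{\eta(d)}{d^\alpha}\sum_{m\neq dn}\frac{\varsigma_d(m-dn)a_g(m)}{(dn)^{\kappa/2-\alpha}}V_\alpha\Bigl(\frac m{dn}\Bigr)\rho\Bigl(\frac mM\Bigr).
\]

\begin{lemma}\label{exact}
Locally uniformly in $-\frac14<\Re\alpha<1$, we have
\begin{equation}\label{tail}
\mathcal S_M(\alpha;n)\ll(qn)^BM^{-1/4+\eps}\qquad(M\geq4Dn),
\end{equation}
with $B$ absolute. In this strip there is an identity of meromorphic functions
\begin{multline}\label{formula}
\gamma_q(\alpha)\zeta^{(qD)}(1+2\alpha)\sum_m\frac{\lambda_g(m)\Delta_q(n,m)}{m^{1/2+\alpha}}\\
=(1-q^{-1-2\alpha})\MM_q(\alpha;n)+(1-q^{-1})\MM_q(-\alpha;n)+\gamma_q(\alpha)\sum_M\mathcal S_M(\alpha;n).
\end{multline}
\end{lemma}

\begin{proof}
\emph{The bound \eqref{tail}.} For $M\geq4Dn$, the weight attached to $\lambda_g(m)\varsigma_d(m-dn)$ has the form $n^{1/2}M^{\Re\alpha-1}w(m/M)$, with $w$ as in \eqref{ram}. By \eqref{sigma}, it suffices to show for $r\mid qD$ that
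\begin{equation}\label{hyper}
\sum_m\lambda_g(m)\sigma\Bigl(\frac{m-dn}r\Bigr)w\Bigl(\frac mM\Bigr)\ll(qn)^BM^{3/4-\Re\alpha+\eps}.
\end{equation}
We have $\delta_{l\mid h}=l^{-1}\sum_{c\mid l}S(h,0;c)$. So \eqref{ram} with $j=1$ bounds a smooth sum of $\lambda_g(m)$ over $m\equiv dn\bmod l$ by $n^{1/2}l^{5/2+\eps}/M$.

Open $\sigma$ by writing $m-dn=rh_1h_2$, with weight $h_1^{-2\alpha}$. Insert a smooth partition $\chi(h_1/h_2)+\chi(h_2/h_1)=1$, where $\chi$ vanishes on $[2,\infty)$. In the first part $h_1\ll\sqrt M$, and we apply the bound with $l=rh_1$. In the second part $h_2\ll\sqrt M$; we write $h_1^{-2\alpha}=(rh_2/(m-dn))^{2\alpha}$ and take $l=rh_2$. Summing over $h_1$ or $h_2$ gives \eqref{hyper}.

\emph{The identity.} By \eqref{tail} and analytic continuation, we may assume $\frac34<\Re\alpha<1$. The diagonal term of \eqref{pet} gives the first term of \eqref{formula}. In the other terms insert
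\[
J_{k-1}(2y)=\frac1{2\pi i}\int_{(\sigma_0)}\frac{\Gamma(\frac{k-1}2+w)}{\Gamma(\frac{k+1}2-w)}y^{-2w}dw,\qquad\tfrac12-\Re\alpha<\sigma_0<-\tfrac14.
\]
By Weil's bound, everything converges absolutely. Opening the Kloosterman sum turns the sum over $m$ into $L(\frac12+\alpha+w,x/c)$.

For each $c$, move to a line $\Re w=\sigma_1$ with $-\frac32<\sigma_1<-\frac12-\Re\alpha$, as the convexity bound permits, and apply \eqref{voronoi}. If $k\geq4$, no pole is crossed, and the new sums over $c$ and $m$ and the integral converge absolutely. Apart from the factor $\gamma_q(\alpha)\zeta^{(qD)}(1+2\alpha)$, we obtain
\begin{equation}\label{dual}
i^{\kappa-k}(2\pi)^{1+2\alpha}\sum_{d\mid D}\frac{\eta(d)}{d^\alpha}\sum_m\frac{\lambda_g(m)}{m^{1/2-\alpha}}W\Bigl(\frac m{dn}\Bigr)\sum_{c\in\mathcal C_d}\frac{S(m-dn,0;c)}{c^{1+2\alpha}},
\end{equation}
where
\[
W(x):=\frac1{2\pi i}\int_{(\sigma_0)}\frac{\Gamma(\frac{k-1}2+w)\Gamma(\frac\kappa2-\alpha-w)}{\Gamma(\frac{k+1}2-w)\Gamma(\frac\kappa2+\alpha+w)}x^wdw.
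\]

If $k=2$, we also cross a pole at $w=-\frac12$. After \eqref{voronoi}, its contribution for $c\in\mathcal C_d$ is a multiple, independent of $c$, of
\[
c^{-1-2\alpha}\sum_M\sum_m\lambda_g(m)S(m-dn,0;c)m^{\alpha-1}\rho(m/M).
\]
By \eqref{ram} with $j$ small, the sum over $m$ is $O_n(c^{3/2+\eps}M^{\Re\alpha-1})$. So the sums over $c$ and $M$ converge absolutely and can be interchanged. This contribution restores the line $\Re w=\sigma_0$ in $W$. Hence \eqref{dual} holds for $k=2$ as well, with $m$ summed in smooth dyadic blocks.

The function $W$ is a Weber--Schafheitlin integral \cite[\S13.4]{Wa}. Moving the contour to the right for $x<1$, and to the left for $x>1$, gives $W(x)=x^{\kappa/2-\alpha}V_\alpha(x)$. Thus the terms $m\neq dn$ of \eqref{dual} give the last term of \eqref{formula}.

For the terms $m=dn$, Gauss's evaluation of ${}_2F_1$ at $1$ gives
\[
W(1)=\frac{\Gamma(2\alpha)\Gamma(\frac{k+\kappa-1}2-\alpha)}{\Gamma(\frac{k+\kappa-1}2+\alpha)\Gamma(\frac{1+k-\kappa}2+\alpha)\Gamma(\frac{1+\kappa-k}2+\alpha)}.
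\]
The reflection formula and the functional equation of $\zeta$ then yield
\[
i^{\kappa-k}(2\pi)^{1+2\alpha}\zeta(2\alpha)W(1)=(qD)^{2\alpha}\frac{\gamma_q(-\alpha)}{\gamma_q(\alpha)}\zeta(1-2\alpha).
\]
Moreover $\eta(d)\lambda_g(dn)d^{-1/2}=\lambda_g(n)\mu(d)/d$, and a comparison of Euler factors shows that
\[
\zeta^{(qD)}(1+2\alpha)\sum_{d\mid D}\frac{\mu(d)}d\sum_{c\in\mathcal C_d}\frac{\varphi(c)}{c^{1+2\alpha}}=\Bigl(1-\frac1q\Bigr)\frac{\zeta(2\alpha)}{(qD)^{2\alpha}}\prod_{p\mid D}(1-p^{2\alpha-1}).
\]
Together these give the term $(1-q^{-1})\MM_q(-\alpha;n)$.
\end{proof}

From now on we assume \eqref{range} and $n\ll Q^3$. Each sequence in \eqref{old} is $O(\tau(n)(n,q)^{1/2})$. Its Rankin--Selberg series with $g$ is $L^{(q)}(f_0\times g,\frac12+\alpha)$ times a bounded factor at $q$. So the old forms contribute $O(Q^{\eps-1}(n,q)^{1/2})$ to the left-hand side of \eqref{formula}. By \eqref{tail}, there is a power of two $M_0\asymp Q^B$ such that
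\begin{equation}\label{reduction}
\RR_q(\alpha;n)=\gamma_q(\alpha)\sum_{M\leq M_0}\mathcal S_M(\alpha;n)+O\bigl(Q^{\eps-1}(n,q)^{1/2}\bigr).
\end{equation}
Here $\gamma_q(\alpha)\ll1$. For the shifts $h$ that occur, \eqref{sigma} gives
\begin{equation}\label{weights}
\varsigma_d(h)\ll Q^\eps w_q(h),\qquad w_q(h):=\delta_{q\mid h}+Q^{-1}.
\end{equation}
For $H\geq1$ and $0<|h|\ll M_0$, these weights satisfy
\begin{equation}\label{schur}
\sum_{0<|h'|<2H}w_q(h')\ll\frac HQ,\qquad\sum_qw_q(h)\ll1.
\end{equation}

\subsection{Proof of Theorem C}
Since $\sum_{n\leq N}(n,q)\leq2N$, the error term in \eqref{reduction} is acceptable by Cauchy's inequality. In the other term, fix $d\mid D$, put $h=m-dn$, and split into $O(\LL^2)$ ranges $Y<n\leq2Y$, $H\leq|h|<2H$. By \eqref{weights}, we must bound $\sum_q(\sum_hw_q(h)|\Sigma(h)|)^2$, where
\[
\Sigma(h):=\sum_{Y<n\leq2Y}x_na_g(dn+h)\Omega_h(n),\qquad
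\Omega_h(t):=(dt)^{\alpha-\kappa/2}V_\alpha\Bigl(1+\frac h{dt}\Bigr)\rho_0\Bigl(\frac{dt+h}{M_0}\Bigr).
\]
The essential point is that $\Sigma(h)$ does not depend on $q$. It vanishes unless $-2dY<h\leq2M_0$.

Put $M:=\max(Y,H)$. For such $h$ and for $Y\leq t\leq2Y$, the bound \eqref{Vbound} gives
\[
|\Omega_h(t)|+t|\Omega_h'(t)|\ll\LL M^{-\kappa/2}(Y/M)^{(k-1)/2}.
\]
On the other hand, Parseval's identity and \eqref{wilton} give, for $t\leq2Y$,
\begin{align*}
\sum_{|h|<2H}\Bigl|\sum_{Y<n\leq t}x_na_g(dn+h)\Bigr|^2
&\leq\int_0^1\Bigl|\sum_{Y<n\leq t}x_ne(-dny)\Bigr|^2\Bigl|\sum_{m\leq4DM}a_g(m)e(my)\Bigr|^2dy\\
&\ll\LL^2M^\kappa\sum_n|x_n|^2.
\end{align*}
By partial summation in $n$ and Minkowski's inequality,
\[
\sum_{H\leq|h|<2H}|\Sigma(h)|^2\ll\LL^4\Bigl(\frac YM\Bigr)^{k-1}\sum_n|x_n|^2.
\]
Finally, Cauchy's inequality and \eqref{schur} give
\[
\sum_q\Bigl(\sum_hw_q(h)|\Sigma(h)|\Bigr)^2\ll\frac HQ\sum_h|\Sigma(h)|^2\ll\LL^4\,\frac YQ\sum_n|x_n|^2,
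\]
because $k\geq2$ and $H,Y\leq M$. Summing over the ranges proves Theorem C.\qed

\subsection{A single level}
This subsection is needed only for Theorem B. We use Blomer's bound \cite[Theorem 1.3]{Bl}, with the Kim--Sarnak exponent $\theta=7/64$ \cite{KiSa}. It states that, for $\Psi$ supported in $[\frac12,2]^2$ with bounded derivatives,
\begin{equation}\label{blomer}
\sum_{l_1m_1-l_2m_2=h}\lambda_g(m_1)\lambda_g(m_2)\Psi\Bigl(\frac{m_1}{M_1},\frac{m_2}{M_2}\Bigr)\ll(l_1M_1+l_2M_2)^{1/2+\theta+\eps},
\end{equation}
uniformly in the positive integers $l_1,l_2$ and in $h\neq0$.

\begin{lemma}\label{single}
Let $k\geq4$, $\ell<Q$ and $1\leq Y\leq Q^2$. Let $\alpha$ satisfy \eqref{range}, and let $w$ be as in \eqref{ram}. Then
\[
\sum_n\frac{\lambda_g(n)}{\sqrt n}w\Bigl(\frac nY\Bigr)\RR_q(\alpha;n\ell)\ll Q^{\eps-1}\ell^{1/2}(Y\ell)^{1/2+\theta}.
\]
\end{lemma}

\begin{proof}
The error term in \eqref{reduction} contributes $O(Q^{\eps-1}Y^{1/2})$. For the rest, fix $M$, $d$ and $h=m-d\ell n$, and put $M':=\max(M,Y\ell)$. Only $0<|h|\ll M'$ can occur.

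Write the factor $V_\alpha$ as $V_\alpha(1+h/(d\ell n))$. By \eqref{Vbound}, the weight of $\lambda_g(m)\lambda_g(n)$ is then
\[
\LL\,(YM')^{-1/2}(Y\ell/M')^{(k-1)/2}\,\Psi(m/M,n/Y),
\]
with $\Psi$ as in \eqref{blomer}. Apply \eqref{blomer} and sum over $h$, using \eqref{weights} and \eqref{schur}. The result is
\[
\ll Q^{\eps-1}Y^{-1/2}M'^{\,1+\theta}(Y\ell/M')^{(k-1)/2}\leq Q^{\eps-1}Y^{-1/2}(Y\ell)^{1+\theta},
\]
since $(k-1)/2>1+\theta$. There are $O(\LL)$ values of $M$.
\end{proof}

\end{document}
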